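\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\def\demo{\noindent{\bf Proof. }}
\def\phi{\varphi}
\def\fm{{\mathfrak m}}
\def\pp{{\mathbb P}}
\def\RR{{\mathcal R}}
\def\II{{\mathcal I}}
\def\JJ{{\mathcal J}}
\def\KK{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\cA{{\mathcal A}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Birational ubiquity of almost Cohen--Macaulay Rees algebras]{Sylvester forms and the birational ubiquity of almost Cohen--Macaulay Rees algebras}
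\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rees algebra, Sylvester forms, almost Cohen--Macaulay, rational plane curve, Cremona map, K3 surface.}

\begin{abstract}
We study the Rees algebra of three binary forms of the same degree, that is, of a rational plane curve.
If this algebra is almost Cohen--Macaulay, then the curve has a point of multiplicity at least half its degree and the Rees ideal is generated by iterated Sylvester forms.
Nevertheless, every rational plane curve acquires an almost Cohen--Macaulay Rees algebra after one de Jonqui\`eres transformation.
Elliptic K3 surfaces yield curves of every degree $d\geq 13$ whose Rees ideals are not generated by Sylvester forms.
For plane Cremona maps, almost Cohen--Macaulayness again forces generation by Sylvester forms.
It holds for all polynomial automorphisms of the plane, and we write down their minimal Rees equations.
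\end{abstract}

\maketitle

\section*{Introduction}

Two properties of the Rees algebra of an almost complete intersection have so far been verified side by side, one family at a time. One is being almost Cohen--Macaulay, and the other is being presented by Sylvester forms.
We determine how they are related for three binary forms of the same degree, examine how far each of them reaches, and draw the consequences for plane Cremona maps.

Let $I=(f_0,f_1,f_2)$ be an ideal of height two in a polynomial ring $R$, generated by forms of degree $d$.
Its Rees algebra is $\RR(I)=R[T_0,T_1,T_2]/\II$, where the {\em Rees ideal} $\II$ consists of the homogeneous relations among the $f_j$.
The algebra is {\em almost Cohen--Macaulay} if $\depth\RR(I)\geq\dim\RR(I)-1$.

Following Hong, Simis and Vasconcelos \cite{syl1,syl3}, Simis and Toh\v aneanu \cite{ST} set out to find the classes of almost complete intersections that have both properties.
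They treated binary ideals with a linear syzygy (see also \cite{CHW}), de Jonqui\`eres maps, binary monomial ideals (see also \cite{CD,RoSw}) and uniform ternary monomial ideals.
The monomial side is now well understood. After \cite{BST}, Lin and Shen \cite{LS} proved Vasconcelos' conjecture that every monomial almost complete intersection of finite colength has an almost Cohen--Macaulay Rees algebra, and the binary resolutions are given in \cite{IOSS}.
Beyond monomials, the Rees ideal of three binary forms has been described when there is a quadratic syzygy \cite{Buse,KPU}, and otherwise in certain ranges of degrees \cite{KPU,Madsen,CCD}.
We know of no earlier result that relates the two properties in general.

Let $f_0,f_1,f_2\in k[x,y]$ parametrize birationally a plane curve $C$. We prove the following.

\smallskip

$\bullet$ If $\RR(I)$ is almost Cohen--Macaulay, then $C$ has a point of multiplicity at least $d/2$ and $\II$ is generated by iterated Sylvester forms. In fact, $\RR(I)$ is almost Cohen--Macaulay {\em if and only if} it can be resolved by adjoining Sylvester forms one at a time, with colon ideal $(x,y)$ at each step (Theorem~\ref{main1}).

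$\bullet$ {\em Every} rational plane curve is carried by a de Jonqui\`eres map to a curve whose Rees algebra is almost Cohen--Macaulay (Theorem~\ref{main2}).

$\bullet$ For every $d\geq 13$ there is a complex rational plane curve of degree $d$ whose Rees ideal is not generated by syzygies and Sylvester forms, whatever pivots are used (Theorem~\ref{main3}).

$\bullet$ If the Rees algebra of a plane Cremona map of degree $d$ is almost Cohen--Macaulay, then the map has a base point of multiplicity at least $d/2$ and its Rees ideal is generated by iterated Sylvester forms (Theorem~\ref{main4}). The hypothesis holds for every product of de Jonqui\`eres maps whose degrees multiply, hence for every polynomial automorphism of the plane (Theorem~\ref{main5}).

\smallskip

Thus, for binary forms, the class sought in \cite{ST} is exactly the almost Cohen--Macaulay class, and the method of Sylvester forms and mapping cones applies to all of it.
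This class is projectively very special, yet it meets every Cremona equivalence class of rational curves.

Our results also correct \cite[Theorem 1.5(ii)]{ST}. That statement says that a Cremona map with perfect base ideal has an almost Cohen--Macaulay Rees algebra as soon as its restriction to a line has one.
Example~\ref{counter} refutes this, and Proposition~\ref{special} supplies the missing condition. The application to de Jonqui\`eres maps made in \cite{ST} remains true.

We do not characterize generation by Sylvester forms, and we do not list all Cremona maps with an almost Cohen--Macaulay Rees algebra.

\medskip

The first section collects the tools. These are a way of recognizing Sylvester forms and a determinantal test for freeness of the slices of $\II$.
The second section proves the three theorems on binary forms.
The third deals with Cremona maps.

\section{General methods}

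The field $k$ is algebraically closed, of any characteristic unless we say otherwise.
Let $R$ be a standard graded polynomial ring over $k$, and let $I=(f_0,f_1,f_2)$ be an ideal of height two generated by linearly independent forms of degree $d\geq2$.
Put $S=k[T_0,T_1,T_2]$ and $B=R\otimes_k S$.
A biform of bidegree $(i,n)$ has {\em $x$-degree} $i$ and {\em $T$-degree} $n$.
The {\em syzygy forms} are the biforms of $T$-degree $1$ in $\II$.

\subsection{Sylvester forms}

\begin{Definition}\rm
Let $\alpha,\beta\in R$ be nonzero forms. Let $P,Q\in\II$ be nonzero biforms, written as $P=c_1\alpha+c_2\beta$ and $Q=d_1\alpha+d_2\beta$ with biforms $c_j,d_j$.
Then $c_1d_2-c_2d_1$ is a {\em Sylvester form} of $P,Q$ with {\em pivot} $(\alpha,\beta)$.

We say that $\II$ is {\em generated by iterated Sylvester forms} if it has a generating sequence that starts with syzygy forms, and in which every later term is a Sylvester form of two biforms in the ideal generated by its predecessors.
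\end{Definition}

A Sylvester form lies in $\II$ by Cramer's rule.
In the families of \cite{ST} the two biforms are themselves earlier terms of the sequence. Here they may be combinations of earlier terms.

The next lemma runs backwards the procedure used for linear syzygies in \cite{CHW} and for de Jonqui\`eres maps in \cite{HS}.

\begin{Lemma}\label{down}
Suppose that $I=(\gamma\alpha,\gamma\beta,\delta)$ with $\delta=a\alpha+b\beta$, and put
$$F=\beta T_0-\alpha T_1,\qquad G=aT_0+bT_1-\gamma T_2 .$$
Then $F,G$ generate the syzygy forms.
Every biform $P\in\II\setminus(F,G)$ is congruent modulo $G$ to a Sylvester form, with pivot $(\alpha,\beta)$, of $F$ and a biform of $\II$ of lower $T$-degree.
In particular, $\II$ is minimally generated by iterated Sylvester forms.
\end{Lemma}

\demo
The first assertion is the Hilbert--Burch theorem.
Let $P$ have $T$-degree $n$, and let $c\in R$ be its coefficient of $T_2^n$.
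The relation $P(\gamma\alpha,\gamma\beta,\delta)=0$ shows that $\gamma$ divides $c\delta^n$.
Since $I$ has height two, $\gamma$ and $\delta$ are coprime, so $\gamma$ divides $c$. Therefore
$$P+(c/\gamma)T_2^{n-1}G=T_0P_0+T_1P_1$$
for biforms $P_0,P_1$ of $T$-degree $n-1$.
Put $P'=\alpha P_0+\beta P_1$.
Substituting the generators of $I$ in the display gives $\gamma P'(f_0,f_1,f_2)=0$, so $P'\in\II$.
Moreover $P'\neq0$, since otherwise $T_0P_0+T_1P_1$ would be a multiple of $F$. Now
$$\left[\begin{array}{c}P'\\ F\end{array}\right]=
\left(\begin{array}{rr}P_0&P_1\\ -T_1&T_0\end{array}\right)
\left[\begin{array}{c}\alpha\\ \beta\end{array}\right],$$
and the determinant is $T_0P_0+T_1P_1$.
For the last assertion, apply this to a minimal generating set ordered by $T$-degree.
\qed

\subsection{Slices of the Rees ideal}

From here to the end of Section~\ref{binary}, let $R=k[x,y]$ and $\fm=(x,y)$.
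We assume that the $f_j$ parametrize birationally a curve $C\subset\pp^2$, with equation $E\in S$ of degree $d$.
The general case reduces to this one. Indeed, by L\"uroth's theorem the $f_j$ are forms in two coprime forms $u,v$ for which the parametrization is birational, and the free extension $k[u,v]\subset R$ preserves Sylvester forms and the depth of the Rees algebra.

The syzygy forms generate a complete intersection $\LL=(F,G)$, where $F,G$ have $x$-degrees $\mu\leq\nu$ with $\mu+\nu=d$. Put
$$\cA=\II/\LL=H^0_\fm(B/\LL).$$
For a bigraded $B$-module $M$, the {\em slice} $M_i$ is its part of $x$-degree $i$, viewed as a graded $S$-module.
The Koszul resolution of $B/\LL$ identifies $\cA$ with the kernel of
$$H^2_\fm(B)(-d,-2)\longrightarrow H^2_\fm(B)(-\mu,-1)\oplus H^2_\fm(B)(-\nu,-1).$$
This gives Jouanolou's duality (see \cite{Buse,KPU}):
\begin{equation}\label{duality}
\cA_i\simeq\Hom_S\bigl((B/\LL)_{d-2-i},S\bigr)(-2).
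\end{equation}
In particular $\cA_i=0$ for $i>d-2$, so $\cA$ is a finite $S$-module.
Its rank is $\mu\nu$, because $\RR(I)$ is a torsion $S$-module and $F,G$ are coprime over the fraction field of $S$.

\begin{Lemma}\label{free}
The following are equivalent: $\RR(I)$ is almost Cohen--Macaulay; $\cA$ is free over $S$; $\II_i$ is free over $S$ for all $i\leq d-2$.
Moreover, $\II_{d-1}$ is always free.
\end{Lemma}

\demo
The ring $B/\LL$ is Cohen--Macaulay of dimension $3$.
Hence $\depth\RR(I)\geq2$ if and only if $\depth\cA\geq3$, that is, if and only if $\cA$ is free over $S$.

For $i<d$ the module $\LL_i$ is free, with a basis of $T$-degree $1$, while $\II_i$ vanishes in $T$-degree $0$.
So this basis is part of a minimal generating set of $\II_i$.
Thus $\II_i$ is free if and only if $\cA_i=\II_i/\LL_i$ is free.
\qed

\medskip

The module $\II_i$ has rank $i+1$ and lies in $R_i\otimes S\simeq S^{i+1}$, so any $i+1$ of its elements have a determinant.
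The following analogue of Saito's criterion \cite{Saito} says that $\II_i$ is free exactly when the method of moving curves \cite{SGD} computes $E$ in degree $i$.

\begin{Lemma}\label{det}
If $i+1$ biforms in $\II_i$ are independent over $S$ and their $T$-degrees add up to at most $d$, then they form a basis of $\II_i$.
Conversely, if $\II_i$ is free, then the determinant of a homogeneous basis is $E$ up to a nonzero scalar.
\end{Lemma}

\demo
The determinant of any $i+1$ elements of $\II_i$ vanishes on $C$, so it is divisible by $E$.
Under the first hypothesis the determinant is therefore a nonzero scalar multiple of $E$. Cramer's rule then writes every element of $\II_i$ as an $S$-combination of the given biforms.

For the converse, note that $(R_i\otimes S)/\II_i=\RR(I)_i$ is an $S/(E)$-module, of rank one by birationality.
\qed

\medskip

Suppose that $C$ has multiplicity $m$ at $(0:0:1)$, and put $n=d-m$. Then
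$$(f_0,f_1,f_2)=(\gamma\alpha,\gamma\beta,\delta),$$
where $\deg\gamma=m$ and $\alpha,\beta$ are coprime of degree $n$.
Let $\theta\colon B\to R[T_2]$ be the $R[T_2]$-algebra map with $T_0\mapsto\alpha$ and $T_1\mapsto\beta$.
Fix a homogeneous basis $\mathcal W$ of $R$ over $k[\alpha,\beta]$.
The freeness in the next lemma is known when $m>d/2$ \cite[Section 3]{KPU}; see also \cite{Madsen,CCD}. We need the basis itself.

\begin{Lemma}\label{point}
Let $n-1\leq i\leq d-1$.
For each $w\in\mathcal W$ with $\deg w\equiv i-d\pmod n$ there is a biform $P_w$ of $x$-degree $i$ such that
$$\theta(P_w)=w\,(\gamma T_2-\delta).$$
For any such choice, the $P_w$ and a $k$-basis of $R_{i-n}\cdot(\beta T_0-\alpha T_1)$ together form a basis of $\II_i$.
\end{Lemma}

\demo
The $T$-degree of $P_w$ has to be $t_w=(\deg w+d-i)/n$, which is a positive integer.
Since $R/(\alpha,\beta)$ vanishes in degrees $\geq 2n-1$, we have $R_{j+n}=R_j\alpha+R_j\beta$ for $j\geq n-1$.
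Hence $w\gamma$ and $w\delta$ are forms in $\alpha,\beta$ of degrees $t_w-1$ and $t_w$ with coefficients in $R_i$.
This gives $P_w$. It lies in $\II$ because $\theta(P_w)$ vanishes at $T_2=\delta/\gamma$.

Let $\rho\in[0,n-1]$ be the residue of $i-d$.
There are $\rho+1$ elements of $\mathcal W$ of degree $\rho$, and $n-1-\rho$ of degree $\rho+n$.
So $n$ elements $w$ are involved, their degrees add up to $n(n-1)$, and $\sum t_w=d-i+n-1$.
Together with the $i-n+1$ multiples of $\beta T_0-\alpha T_1$, we have $i+1$ biforms whose $T$-degrees add up to $d$.

They are independent over $S$. Indeed, $\theta$ kills $\beta T_0-\alpha T_1$ and maps $S$ isomorphically onto $k[\alpha,\beta,T_2]$, over which the elements $w$ are independent.
Now apply Lemma~\ref{det}.
\qed

\section{Binary forms of the same degree}\label{binary}

\subsection{Almost Cohen--Macaulayness forces Sylvester forms}

\begin{Theorem}\label{main1}
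The following conditions are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $\RR(I)$ is almost Cohen--Macaulay.
\item[{\rm (b)}] $C$ has a point of multiplicity $m\geq d/2$, and for $1\leq i\leq d-m-2$ the equation $E$ is the determinant of $i+1$ biforms of $\II_i$.
\item[{\rm (c)}] $\II=(F,G,H_1,\ldots,H_{\mu\nu})$, where each $H_j$ is a Sylvester form of two biforms in $(F,G,H_1,\ldots,H_{j-1})$ and
$$(F,G,H_1,\ldots,H_{j-1}):H_j=\fm B .$$
\end{enumerate}
When they hold, $m=\nu$ and $\II$ is minimally generated by iterated Sylvester forms. A single pivot suffices, both for these and for the $H_j$.
\end{Theorem}

\demo
Assume (a).

\smallskip

{\sc Claim:} Some nonzero syzygy form of $x$-degree $\mu$ vanishes identically in $x,y$ at a point of $\pp^2$.

\smallskip

If $d=2$, the three coefficients of $F$ are binary linear forms. They are linearly dependent, which gives the claim.
Let $d\geq3$, so that $\nu\geq2$, and let $V$ be the $k$-space of syzygy forms of $x$-degree $\mu$.
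By (\ref{duality}) with $i=\nu-2$ there is an exact sequence
$$0\to\cA_{\nu-2}(2)\to R_\mu^*\otimes S\to V^*\otimes S(1)\to W\to0 .$$
The middle map has linear entries, so $W\neq0$.
By Lemma~\ref{free} the left module is free, so $W$ has projective dimension at most $2$.
Thus $W$ does not have finite length, and the middle map fails to be surjective at some point $o\in\pp^2$.
Dually, evaluation at $o$ is not injective as a map $V\to R_\mu$. This proves the claim.

\smallskip

After a change of coordinates we have $o=(0:0:1)$, and we may take $F=\beta T_0-\alpha T_1$.
By the Hilbert--Burch theorem, $I=(\gamma\alpha,\gamma\beta,\delta)$ with $\deg\gamma=\nu$ and $\delta\in(\alpha,\beta)$.
So $o$ has multiplicity $\nu\geq d/2$ on $C$, and Lemma~\ref{down} applies.
Lemmas~\ref{free} and~\ref{det} give the rest of (b).

To obtain (c), choose a bihomogeneous $S$-basis $H_1,\ldots,H_{\mu\nu}$ of $\cA$.
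Order it by increasing $T$-degree and, within each $T$-degree, by decreasing $x$-degree.
Then $xH_j$ and $yH_j$ are $S$-combinations of $H_1,\ldots,H_{j-1}$.
So the $S$-spans of the initial segments are $B$-submodules of $\cA$, with successive quotients $S=B/\fm B$.
This is the assertion about colon ideals.
By Lemma~\ref{down}, $H_j$ is represented by a Sylvester form of $F$ and a biform of $\II$ of lower $T$-degree. That biform lies in $(F,G,H_1,\ldots,H_{j-1})$, so (c) holds.

If (b) holds, then $\II_i$ is free for $i\leq d-m-2$ by Lemma~\ref{det}, and for $d-m-1\leq i\leq d-1$ by Lemma~\ref{point}. This gives (a).
In the notation of Lemma~\ref{point} we also have $\deg\delta\geq2n$, so $\delta\in(\alpha,\beta)$, and $\nu=m$ by Lemma~\ref{down}.

If (c) holds, then $\cA$ has a finite filtration with quotients $S$. So it is free, and (a) follows.
\qed

\medskip

The link between points of multiplicity $\nu$ and zeros in the syzygy matrix is well known \cite{Asc,CKPU}.
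Under (c), successive mapping cones with the Koszul complex on $x,y$ give a free resolution of $\RR(I)$ of length $3$, as in \cite{ST}.

\begin{Corollary}
Let $m$ be the largest multiplicity of a point of $C$.
\begin{enumerate}
\item[{\rm (i)}] If $m<d/2$, then $\depth\RR(I)=1$. If $m\geq d/2$ and $m\geq d-2$, then $\RR(I)$ is almost Cohen--Macaulay.
\item[{\rm (ii)}] If $2m+1\geq d$, then $\II$ is generated by iterated Sylvester forms.
\item[{\rm (iii)}] Let $\RR(I)$ be almost Cohen--Macaulay, and let $Q=(f_0,f_1)$ be a reduction of $I$. Let $\ell_0$ and $\ell_0'$ be the least $\ell$ for which $QI^{\ell-1}:I^\ell$ contains one, respectively two, independent linear forms. Then $\ell_0+\ell_0'=d$.
\end{enumerate}
\end{Corollary}

\demo
Part (i) follows from the theorem.
In (ii) we have $\deg\delta\geq2n-1$, so $\delta\in(\alpha,\beta)$ and Lemma~\ref{down} applies.

For (iii), the linear forms in $QI^{\ell-1}:I^\ell$ are the values at $(0:0:1)$ of the biforms of bidegree $(1,\ell)$ in $\II$.
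A basis of $\II_1$ has determinant $E$, and $E(0,0,1)\neq0$. So the values of the two basis elements are independent.
Their $T$-degrees are therefore $\ell_0$ and $\ell_0'$, and these add up to $d$.
\qed

\medskip

A nodal quintic shows that generation by Sylvester forms does not imply almost Cohen--Macaulayness.
Part (iii) answers \cite[Question 2.11(1)]{ST}, which was asked for monomial ideals.

\subsection{Every rational curve has an almost Cohen--Macaulay model}

Choose coordinates with $(0:0:1)\notin C$, so that $f_0$ and $f_1$ are coprime.
We use the affine coordinates $s=T_1/T_0$ and $t=T_2/T_0$.

\begin{Theorem}\label{main2}
There is a nonzero polynomial $h\in k[s]$ with the following property.
For all large $e$, the de Jonqui\`eres map
$$(s,t)\longmapsto\bigl(s,\ s^e+h(s)\,t\bigr)$$
takes $C$ to a curve $C_e$ whose Rees algebra is almost Cohen--Macaulay.
Explicitly, $C_e$ has degree $de$ and is parametrized by the generators of
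$$I_e=\bigl(f_0^e,\ \ f_0^{e-1}f_1,\ \ f_1^e+f_0^{e-1}h(f_1/f_0)\,f_2\bigr).$$
\end{Theorem}

\demo
For any nonzero $h$ and any $e\geq\deg h+2$, the generators of $I_e$ are forms of degree $de$ without a common zero. They parametrize $C_e$ birationally.
The point $(0:0:1)$ has multiplicity $d(e-1)$ on $C_e$.
By Lemma~\ref{point}, the slices of the Rees ideal of $I_e$ are free for $d-1\leq i\leq de-1$.
It remains to treat the finitely many $i\leq d-2$, a range that does not depend on $e$. Fix such an $i$.

\smallskip

\noindent\underline{First step: equations over $k(s)$.}
Let $K=k(s)$, and let $N$ be the kernel of
$$R_i\otimes K[t]\longrightarrow k(x,y),\qquad s\mapsto f_1/f_0,\quad t\mapsto f_2/f_0 .$$
By birationality the image is $y^ik(x/y)$. It has dimension $d$ over $K$, because $f_0,f_1$ are coprime.

Let $U_a\subset R_i\otimes K$ be the space of coefficients of $t^a$ in the elements of $N$ of degree at most $a$ in $t$, and put $U_{-1}=0$.
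These spaces form an increasing flag, and $\sum_{a\geq0}\operatorname{codim}U_a=d$.
Let $u_0,\ldots,u_i$ be a basis of $R_i\otimes K$ adapted to this flag, and let $a_j$ be the least $a$ with $u_j\in U_a$. Then
\begin{equation}\label{suma}
a_0+\cdots+a_i=d .
\end{equation}

The degree of a rational function in $s$ is that of its numerator minus that of its denominator. The degree of a vector is the largest degree of an entry.

\smallskip

{\sc Claim:} One can choose $u_j\in R_i\otimes k[s]$, integers $b_j$ with $\sum b_j=0$, and elements $c_{jl}\in K$ such that
$$v_j:=u_j+\sum_{l:\ a_l<a_j}c_{jl}u_l\qquad\mbox{has degree at most } b_j .$$

The space $U_a$ is the generic fiber of a subbundle $\mathcal U_a$ of $R_i\otimes\OO_{\pp^1}$, where $s$ is the coordinate on $\pp^1$.
By Grothendieck's splitting theorem,
$$\mathcal U_a/\mathcal U_{a-1}=\bigoplus_{j:\ a_j=a}\OO(-b_j),$$
and $\sum b_j=0$ because the ambient bundle is trivial.
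Let $\bar u_j$ generate the $j$th summand over the affine line. Then $s^{-b_j}\bar u_j$ generates it at infinity.
Lift $\bar u_j$ to a section $u_j$ of $\mathcal U_a$ over the affine line, and lift $s^{-b_j}\bar u_j$ to a germ $s^{-b_j}v_j$ of $\mathcal U_a$ at infinity.
Then $\deg v_j\leq b_j$ and $v_j-u_j\in U_{a-1}$. This proves the claim.

\smallskip

\noindent\underline{Second step: the choice of $h$.}
Choose $P_j\in N$ of the form
$$P_j=u_jt^{a_j}+(\mbox{terms of lower degree in } t).$$
They are independent over $K[t]$, since their leading coefficients are independent over $K$.
Let $h\in k[s]$ be a common denominator of all their coefficients, for all $i\leq d-2$ at once.
Put $\tau=h(s)t$. Since $u_j$ is a polynomial vector,
$$P_j^\sharp:=h^{a_j}P_j=u_j\tau^{a_j}+Z_j,$$
where $Z_j\in R_i\otimes k[s,\tau]$ has degree less than $a_j$ in $\tau$.
Nothing chosen so far depends on $e$.

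\smallskip

\noindent\underline{Third step: lowering the degrees.}
Let $t'=\tau+s^e$, so that $(s,t')$ are the affine coordinates on the plane of $C_e$.
Extend the total degree from $k[s,t']$ to $K[t']$ by
$$\deg\sum_n c_nt'^{\,n}=\max_n\,(\deg c_n+n).$$
Then $\deg\tau=e$. Writing $O(1)$ for bounds independent of $e$, we have
$$\deg Z_j\leq(a_j-1)e+O(1),\qquad \deg P^\sharp_j\leq a_je+O(1).$$

For $a_l<a_j$, expand $c_{jl}\tau^{a_j-a_l}$ in powers of $t'$, and replace each coefficient by its polynomial part in $s$.
The result is a polynomial $Q_{jl}\in k[s,t']$ with
$$Q_{jl}=c_{jl}\tau^{a_j-a_l}+\epsilon_{jl},\qquad \deg\epsilon_{jl}<a_j-a_l\leq d .$$
Put $P_j^\flat=P_j^\sharp+\sum_lQ_{jl}P_l^\sharp$, the sum being over all $l$ with $a_l<a_j$.
This is an element of $R_i\otimes k[s,t']$, and
$$P_j^\flat=v_j\tau^{a_j}+Z_j+\sum_l\bigl(c_{jl}\tau^{a_j-a_l}Z_l+\epsilon_{jl}P^\sharp_l\bigr).$$
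Since $a_l\leq a_j-1$, every term on the right except the first has degree at most $(a_j-1)e+O(1)$.
Hence $\deg P_j^\flat\leq a_je+b_j$ for all large $e$.

The $P_j^\flat$ lie in $N$. They are independent, being obtained from the $P^\sharp_j$ by a unitriangular matrix.
After homogenization they give $i+1$ independent Rees equations of $I_e$ of $x$-degree $i$.
By (\ref{suma}) and the claim, their $T$-degrees add up to at most $de$.
Lemma~\ref{det} shows that the $i$th slice is free, and Lemma~\ref{free} finishes the proof.
\qed

\begin{Remark}\rm
The proof is constructive. It gives a basis of every slice, and so generators of the Rees ideal of $I_e$.
For $i\leq d-2$ the basis elements have $T$-degrees exactly $a_je+b_j$.

The theorem applies to curves that no Cremona map takes to a line, such as a sextic with ten nodes. So the almost Cohen--Macaulay class is not confined to Cremona images of lines.
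\end{Remark}

\subsection{The limits of Sylvester forms}

A Sylvester form is a $2\times2$ determinant, so the surface it defines in $\pp^1\times\pp^2$ contains a curve of small degree.
In the spirit of Noether--Lefschetz theory, we construct a Rees equation whose surface has no such curve.

\begin{Theorem}\label{main3}
Let $k=\mathbb C$ and $d\geq13$. There is a rational plane curve of degree $d$ whose Rees ideal is not generated by syzygy forms together with Sylvester forms of its own elements.
\end{Theorem}

\demo
Put $N=3d+8$. Let $\Lambda$ be the lattice with basis $\Phi,\Gamma,W$ and products
$$\Phi^2=0,\quad \Phi\cdot\Gamma=1,\quad\Gamma^2=-2,\quad W^2=-2N,\quad W\cdot\Phi=W\cdot\Gamma=0 .$$
Every even lattice of signature $(1,\rho-1)$ with $\rho\leq10$ is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{Mor}. Let $Y$ be one with Picard lattice $\Lambda$.
After applying a sign and reflections in $(-2)$-classes, we may assume that $\Phi$ is the fiber class of an elliptic fibration $\pi\colon Y\to\pp^1$ \cite[Chapters 2 and 8]{Huy}.

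No $(-2)$-class is orthogonal to $\Phi$, so all fibers are irreducible.
By Riemann--Roch, $\Gamma$ is effective. It is a section plus a multiple of $\Phi$, and $\Gamma^2=-2$ forces it to be a section. In particular the fibers are reduced.
Put $H=3\Gamma+(d+6)\Phi+W$. Then
$$H^2=2,\qquad H\cdot\Phi=3,\qquad H\cdot\Gamma=d .$$

{\sc Claim 1:} Every section $D$ has $D\cdot H\geq d$, and $H-\Phi$ is not effective.

\smallskip

Let $D=a\Gamma+b\Phi+nW$ with $D^2=-2$ and $a=D\cdot\Phi\in\{1,2,3\}$.
The class $3D-aH$ equals $(3n-a)W$ plus a multiple of $\Phi$. Squaring it gives
$$3a\,D\cdot H=a^2-9+N(3n-a)^2 .$$
Here $3n\neq a$. Otherwise $a=3$ and $D=H+c\Phi$, which would give $D^2=2+6c\neq-2$.
So $D\cdot H\geq d$ for $a=1$, $D\cdot H\geq(d+1)/2$ for $a=2$, and $D\cdot H\geq N$ for $a=3$.
In all three cases $D\cdot(H-\Phi)>0$.

Now $(H-\Phi)^2=-4$. If $H-\Phi$ were effective, it would have a component $D$ with $D\cdot(H-\Phi)<0$. This component would satisfy $D^2=-2$ and $1\leq D\cdot\Phi\leq3$, a contradiction.

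\smallskip

{\sc Claim 2:} $Y$ is a surface of bidegree $(2,3)$ in $\pp^1\times\pp^2$, and $\Gamma$ is the graph of a birational parametrization of a curve of degree $d$.

\smallskip

The class $H$ has degree $3$ on the integral fibers of $\pi$. So it is relatively very ample, and $R^1\pi_*\OO(H)=0$.
The rank three bundle $\pi_*\OO(H)$ has Euler characteristic $H^2/2+2=3$, hence degree $0$.
By Claim 1 it has no summand of positive degree, so it is trivial.
Thus $Y$ embeds in $\pp^1\times\pp^2$ as a family of plane cubics, with $H$ the pull-back of a line. Its bidegree is $(H^2,3)=(2,3)$.

The projection $Y\to\pp^2$ has degree $2$. It is finite, since no section has $H$-degree $0$.
If $\Gamma$ had degree $2$ over its image, it would be the pull-back of that image, contrary to $\Gamma^2<0$. This proves the claim.

\smallskip

Let $\II$ be the Rees ideal of this parametrization, and let $P\in\II$ be the irreducible equation of $Y$.
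Suppose that $Q\in\II$ has bidegree $(i,n)$ with $i\leq2$ and $n\leq3$, and is not a multiple of $P$.
Then $Q$ cuts on $Y$ a divisor containing $\Gamma$. As $H$ is nef,
$$d\leq H\cdot(i\Phi+nH)\leq12,$$
a contradiction.
So every bihomogeneous generating set of $\II$ contains $P$, up to a scalar.

It remains to show that $P$ is not a Sylvester form.
Suppose that it is. Nonzero elements of $\II$ have positive $T$-degree, so we may write $P=c_1d_2-c_2d_1$ with $c_1,c_2$ linear and $d_1,d_2$ quadratic in the $T_j$.
Since $P$ is irreducible, all four entries are nonzero, and $c_1,c_2$ are independent over $k(x,y)$.
In particular $c_1,c_2$ have $x$-degree at most $2$.
Solving $c_1=c_2=0$ for $(T_0:T_1:T_2)$ gives a section of $Y$ of $H$-degree at most $4$. This contradicts Claim 1.
\qed

\section{Plane Cremona maps}

Let $\phi$ be a plane Cremona map of degree $d\geq2$, with base ideal
$$J=(\tilde f_0,\tilde f_1,\tilde f_2)\subset k[x,y,z]$$
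and Rees ideal $\JJ$.
The algebra $\RR(J)$ has dimension $4$.
It is the bihomogeneous coordinate ring of the graph of $\phi$, so it is also the Rees algebra of $\phi^{-1}$.

\subsection{Specialization to a line}

Suppose that the line $z=0$ contains no base point of $\phi$.
It is not contracted, so the restrictions $f_j\in k[x,y]$ of the $\tilde f_j$ parametrize birationally a curve $C$ of degree $d$.
We keep the earlier notation for $I=(f_0,f_1,f_2)$.
Let $\bar\JJ\subset B$ be the image of $\JJ$ modulo $z$, and put
$$\KK=\II\cap\fm B=\bigoplus_{i\geq1}\II_i .$$
Since $\phi$ is dominant, $\bar\JJ\subset\KK$.
Since $z$ is regular on $\RR(J)$, we have $\JJ/z\JJ\simeq\bar\JJ$. So generators of $\bar\JJ$ lift to generators of $\JJ$.

\begin{Proposition}\label{special}
$\RR(J)$ is almost Cohen--Macaulay if and only if $\RR(I)$ is almost Cohen--Macaulay and $\bar\JJ=\KK$.
\end{Proposition}

\demo
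The algebra $\RR(J)$ is almost Cohen--Macaulay if and only if $\depth B/\bar\JJ\geq2$.
As in \cite[Lemma 1.4]{ST}, there is an exact sequence
$$0\to S(-d)\stackrel{E}{\longrightarrow}B/\KK\to\RR(I)\to0 .$$
It shows that $\depth B/\KK\geq2$ if and only if $\depth\RR(I)\geq2$.
A module of depth at least $2$ has no nonzero submodule of dimension at most $1$.
So it suffices to prove that $M=\KK/\bar\JJ$ has dimension at most $1$.

The ideal $\bar\JJ$ contains the forms $f_jT_l-f_lT_j$, which generate $\II$ away from $V(\fm)$.
So $M$ is killed by a power of $\fm$.
As $\KK\subset\fm B$, the elements of $M$ are nilpotent in $B/\bar\JJ$.

Let $g_0,g_1,g_2\in S$ be the forms of degree $d$ that define $\phi^{-1}$.
The form $g_2$ vanishes on $C$, so we may take $E=g_2$.
After inverting any $g_j$, the algebra $\RR(J)$ becomes a polynomial ring $S_{g_j}[u]$, with $(x,y,z)=u\cdot(g_0,g_1,g_2)$.
Hence $(B/\bar\JJ)_{g_j}=S_{g_j}[u]/(uE)$ is reduced, and $M_{g_j}=0$.
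Thus $M$ is supported on $V(\fm,g_0,g_1,g_2)$, which has dimension at most $1$.
\qed

\begin{Theorem}\label{main4}
Suppose that $\RR(J)$ is almost Cohen--Macaulay. Then:
\begin{enumerate}
\item[{\rm (i)}] $J$ is a perfect ideal.
\item[{\rm (ii)}] Each of $\phi$ and $\phi^{-1}$ has a base point in $\pp^2$ of multiplicity at least $d/2$.
\item[{\rm (iii)}] $\JJ$ is minimally generated by iterated Sylvester forms with a single pivot.
\end{enumerate}
\end{Theorem}

\demo
Let $z=0$ be a general line.
By Proposition~\ref{special}, the forms $F,G$ lift to generators of the syzygies of $J$.
So the syzygy module is free, with generators of degrees $\mu\leq\nu$. This proves (i).

Let $o$ be one of the finitely many base points of $\phi^{-1}$. Choose coordinates with $o=(0:0:1)$, and write $\tilde f_0=\gamma\alpha$ and $\tilde f_1=\gamma\beta$ with $\alpha,\beta$ coprime.
A general line avoids the common zeros of $\alpha$ and $\beta$. So the multiplicity of $C$ at $o$, which is the multiplicity of this base point, equals $\deg\gamma$.

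If $d\geq3$, then Proposition~\ref{special} and Theorem~\ref{main1} give a point of $C$ of multiplicity $\nu\geq2$.
It is a base point of $\phi^{-1}$, because elsewhere $\phi^{-1}$ inverts the parametrization of $C$.
If $d=2$, any base point has multiplicity $1=\nu$.
This proves (ii) for $\phi^{-1}$, and the statement for $\phi$ follows by symmetry.

For such a point $o$, the syzygy $(\beta,-\alpha,0)$ has the least possible degree $\mu$. So it is a column of a Hilbert--Burch matrix of $J$.
Therefore $\tilde f_2\in(\alpha,\beta)$, and Lemma~\ref{down} gives (iii).
\qed

\medskip

For instance, the Rees algebras of the Geiser and Bertini involutions, of types $(8;3^7)$ and $(17;6^8)$, are not almost Cohen--Macaulay.

\begin{Example}\label{counter}\rm
Let $\psi$ be a Cremona map of degree $5$ with six general double base points, given by forms $\tilde f_0,\tilde f_1,\tilde f_2$.
Fix a line $\ell$ that avoids the base points. Apply Theorem~\ref{main2} to $\psi(\ell)$, and call the resulting de Jonqui\`eres map $\sigma$. Let $e$ be its degree.

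The forms $\sigma(\tilde f)$ have no common zero on $\ell$. So $\sigma\psi$ has degree $5e$, and its restriction to $\ell$ has an almost Cohen--Macaulay Rees algebra.
Its base ideal is $(\tilde f_0^e,\tilde f_0^{e-1}\tilde f_1,\delta)$ with $\delta\in(\tilde f_0,\tilde f_1)$. This ideal is perfect by Lemma~\ref{down}.

The exceptional curve over a base point of $\psi$ maps onto a conic, so that point has multiplicity $2e$ for $\sigma\psi$.
No curve is contracted by $\psi$ to a base point of $\sigma$, since every curve meets $\ell$.
Hence $\psi$ is a local isomorphism at every other base point of $\sigma\psi$, and there the multiplicity is at most $e-1$.
All multiplicities are less than $5e/2$.
By Theorem~\ref{main4}, the Rees algebra of $\sigma\psi$ is not almost Cohen--Macaulay.

This contradicts \cite[Theorem 1.5(ii)]{ST}. The step that fails in the proof given there is the claim that $\bar\JJ=\KK$ always holds.
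\end{Example}

\subsection{Products of de Jonqui\`eres maps}

In suitable coordinates on source and target, a de Jonqui\`eres map of degree $e\geq2$ is
$$\sigma=(U_0p:U_1p:q),\qquad p=p_0+p_1U_2,\quad q=q_0+q_1U_2 .$$
Here $p,q$ are coprime of degrees $e-1$ and $e$, and $p_j,q_j\in k[U_0,U_1]$.
Its inverse is
$$\sigma^{-1}=(T_0p^*:T_1p^*:q^*),\qquad p^*=p_1T_2-q_1,\quad q^*=q_0-p_0T_2,$$
with $p_j,q_j$ evaluated at $T_0,T_1$.

Let $q^{(n)}$ be obtained from $q$ by replacing, in each monomial, $n$ of the factors $U_0,U_1$ by the corresponding $T_0,T_1$. Define $p^{(n)}$ likewise. The biforms
\begin{equation}\label{jonq}
G_0=U_1T_0-U_0T_1,\qquad G_n=T_2\,p^{(n-1)}-q^{(n)}\quad(1\leq n\leq e-1)
\end{equation}
vanish at $T=\sigma(U)$. They have bidegrees $(1,1)$ and $(e-n,n)$.
They are the Rees equations of $\sigma$ found in \cite[Theorem 2.7]{HS}.

\begin{Theorem}\label{main5}
Let $\phi=\sigma_r\cdots\sigma_1$ be a product of de Jonqui\`eres maps of degrees $e_j\geq2$, and suppose that $\deg\phi=e_1\cdots e_r$.
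Then the Rees algebra of $\phi$ is almost Cohen--Macaulay.
Its Rees ideal is minimally generated by the $e_1+\cdots+e_r$ biforms
$$G^{\,j}_n\bigl(\sigma_{j-1}\cdots\sigma_1(x,y,z)\,;\ \sigma_{j+1}^{-1}\cdots\sigma_r^{-1}(T)\bigr),\qquad 1\leq j\leq r,\quad 0\leq n<e_j,$$
where the $G^{\,j}_n$ are the biforms {\rm(\ref{jonq})} of $\sigma_j$.
\end{Theorem}

\demo
We induct on $r$.
Write $\phi=\sigma\psi$, where $\sigma=\sigma_r$ has degree $e$, and $\psi=(\tilde f_0:\tilde f_1:\tilde f_2)$ has degree $d$. For $r=1$ the map $\psi$ is linear.
Restrict to a general line $z=0$, and let $f=(f_0,f_1,f_2)$ be the restriction of $\tilde f$.

Since $\deg\phi=de$, the forms $\sigma(f)$ have no common zero. In particular $f_0,f_1$ are coprime.
So the curve parametrized by $\sigma(f)$ falls under Lemma~\ref{point}, with
$$(\alpha,\beta,\gamma,\delta)=(f_0,\,f_1,\,p(f),\,q(f))$$
and with $d$ in the role of $n$.
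Let $\II'$ be its Rees ideal, and let $\II$ be that of $f$.
Let $\mathfrak a\subset\II'$ be the ideal generated by the restrictions of the listed biforms.

If $d\geq2$, then by induction and Proposition~\ref{special} the slices $\II_i$ with $i\leq d-1$ are free, and
\begin{equation}\label{subst}
P(x,y;\sigma^{-1}(T))\in\mathfrak a\quad\mbox{for every biform $P\in\II$ of positive $x$-degree.}
\end{equation}

{\sc Claim:} For $1\leq i\leq de-1$, the slice $\II'_i$ has a basis contained in $\mathfrak a$.

\smallskip

If $i\leq d-1$, substitute $\sigma^{-1}(T)$ in a basis of $\II_i$.
This gives $i+1$ independent elements of $\II'_i$ whose $T$-degrees add up to $de$.
They form a basis by Lemma~\ref{det}, and they lie in $\mathfrak a$ by (\ref{subst}).

Now let $i\geq d$, and use the basis of Lemma~\ref{point}.
The form $f_1T_0-f_0T_1=G_0(f;T)$ lies in $\mathfrak a$.
Let $w\in\mathcal W$ satisfy $\deg w\equiv i\pmod d$. Then $\deg w\leq i$, because $\deg w<2d$. So the $T$-degree $t_w=e-(i-\deg w)/d$ of $P_w$ is at most $e$.

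If $t_w<e$, we can take $P_w=w\,G_{t_w}(f;T)\in\mathfrak a$.
If $t_w=e$, then $\deg w=i$, which forces $d\geq2$.
Write $wf_2=af_0+bf_1$ with $a,b\in R_i$. Then $aU_0+bU_1-wU_2\in\II$. By (\ref{subst}),
$$P_w:=(aT_0+bT_1)\,p^*-wq^*\in\mathfrak a .$$
This is an admissible choice, since
$$\theta(P_w)=w\bigl(f_2\,\theta(p^*)-\theta(q^*)\bigr)=w\bigl(p(f)\,T_2-q(f)\bigr).$$
This proves the claim.

\smallskip

By Lemma~\ref{free}, the Rees algebra of $\sigma(f)$ is almost Cohen--Macaulay.
In $x$-degrees $\geq de-1$ the ideal $\II'$ agrees with the ideal of its syzygy forms. So the claim also gives $\mathfrak a=\bigoplus_{i\geq1}\II'_i$.
The listed biforms are Rees equations of $\phi$.
By Proposition~\ref{special} and the remarks preceding it, they generate the Rees ideal of $\phi$, and the Rees algebra of $\phi$ is almost Cohen--Macaulay.

It remains to prove minimality.
Put $D_j=e_1\cdots e_{j-1}$ and $D_j'=e_{j+1}\cdots e_r$.
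The biforms coming from $\sigma_j$ have bidegrees
$$(D_j,D_j')\qquad\mbox{and}\qquad\bigl((e_j-n)D_j,\,nD_j'\bigr),\quad 1\leq n<e_j .$$
Bidegrees belonging to different $j$ are incomparable, and so are those belonging to different $n\geq1$.
So a redundancy would make some $G^{\,j}_n$ with $n\geq1$ a multiple of $G^{\,j}_0$ after the substitution.

The divisor $G^{\,j}_0=0$ dominates both factors of $\pp^2\times\pp^2$. So the substitution is an isomorphism at its generic point, and $G^{\,j}_n$ would vanish on this divisor.
But $G_n(U;U_0,U_1,T_2)=pT_2-q\neq0$.
\qed

\begin{Corollary}
Let $\phi$ be a polynomial automorphism of the affine plane of degree at least $2$, viewed as a Cremona map.
Then its Rees algebra is almost Cohen--Macaulay, and its Rees ideal is generated by iterated Sylvester forms.
If the triangular factors in a reduced decomposition of $\phi$ have degrees $e_1,\ldots,e_r$, then this ideal has exactly $e_1+\cdots+e_r$ minimal generators.
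\end{Corollary}

\demo
By the theorem of Jung and van der Kulk \cite{vdK}, $\phi$ is a reduced product of affine and triangular automorphisms.
The degree of such a product is the product of the degrees of its factors \cite[Theorem 2.1]{FM}.
Triangular automorphisms are de Jonqui\`eres maps, so Theorems~\ref{main5} and~\ref{main4} apply.
\qed

\begin{Question}\rm
{\bf (1)} Does the homaloidal type of a plane Cremona map decide whether its Rees algebra is almost Cohen--Macaulay?

{\bf (2)} The curves of Theorem~\ref{main3} are special. Does generation by Sylvester forms also fail for the general rational plane curve of large degree?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Asc} M.-G. Ascenzi, The restricted tangent bundle of a rational curve in $\pp^2$, Comm. Algebra {\bf 16} (1988), 2193--2208.

\bibitem{BST} R. Burity, A. Simis and \c S. O. Toh\v aneanu, On a conjecture of Vasconcelos via Sylvester forms, J. Symbolic Comput. {\bf 77} (2016), 39--62.

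\bibitem{Buse} L. Bus\'e, On the equations of the moving curve ideal of a rational algebraic plane curve, J. Algebra {\bf 321} (2009), 2317--2344.

\bibitem{CCD} T. Cortadellas Ben\'{\i}tez, D. Cox and C. D'Andrea, The Rees algebra of parametric curves via liftings, J. Pure Appl. Algebra {\bf 224} (2020), 869--893.

\bibitem{CD} T. Cortadellas Ben\'{\i}tez and C. D'Andrea, The Rees algebra of a monomial plane parametrization, J. Symbolic Comput. {\bf 70} (2015), 71--105.

\bibitem{CHW} D. Cox, J. W. Hoffman and H. Wang, Syzygies and the Rees algebra, J. Pure Appl. Algebra {\bf 212} (2008), 1787--1796.

\bibitem{CKPU} D. Cox, A. Kustin, C. Polini and B. Ulrich, A study of singularities on rational curves via syzygies, Mem. Amer. Math. Soc. {\bf 222} (2013), no. 1045.

\bibitem{FM} S. Friedland and J. Milnor, Dynamical properties of plane polynomial automorphisms, Ergodic Theory Dynam. Systems {\bf 9} (1989), 67--99.

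\bibitem{HS} S. H. Hassanzadeh and A. Simis, Plane Cremona maps: saturation and regularity of the base ideal, J. Algebra {\bf 371} (2012), 620--652.

\bibitem{syl1} J. Hong, A. Simis and W. V. Vasconcelos, On the homology of two-dimensional elimination, J. Symbolic Comput. {\bf 43} (2008), 275--292.

\bibitem{syl3} J. Hong, A. Simis and W. V. Vasconcelos, Extremal Rees algebras, J. Commut. Algebra {\bf 5} (2013), 231--267.

\bibitem{Huy} D. Huybrechts, {\sc Lectures on K3 Surfaces}, Cambridge University Press, 2016.

\bibitem{IOSS} R. Iglesias, M. Orth, E. S\'aenz-de-Cabez\'on and W. M. Seiler, On the minimal free resolution of the Rees algebra of tri-generated bivariate monomial ideals, arXiv:2401.11558.

\bibitem{KPU} A. Kustin, C. Polini and B. Ulrich, The bi-graded structure of symmetric algebras with applications to Rees rings, J. Algebra {\bf 469} (2017), 188--250.

\bibitem{LS} K.-N. Lin and Y.-H. Shen, On the conjecture of Vasconcelos for Artinian almost complete intersection monomial ideals, Nagoya Math. J. {\bf 243} (2021), 263--277.

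\bibitem{Madsen} J. Madsen, Equations of Rees algebras of ideals in two variables, arXiv:1511.04073.

\bibitem{Mor} D. R. Morrison, On K3 surfaces with large Picard number, Invent. Math. {\bf 75} (1984), 105--121.

\bibitem{RoSw} M. E. Rossi and I. Swanson, Notes on the behavior of the Ratliff--Rush filtration, Contemp. Math. {\bf 331} (2003), 313--328.

\bibitem{Saito} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 27} (1980), 265--291.

\bibitem{SGD} T. Sederberg, R. Goldman and H. Du, Implicitizing rational curves by the method of moving algebraic curves, J. Symbolic Comput. {\bf 23} (1997), 153--175.

\bibitem{ST} A. Simis and \c S. O. Toh\v aneanu, The ubiquity of Sylvester forms in almost complete intersections, arXiv:1405.0531. (Statement numbers refer to the arXiv version.)

\bibitem{vdK} W. van der Kulk, On polynomial rings in two variables, Nieuw Arch. Wisk. (3) {\bf 1} (1953), 33--41.

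\end{thebibliography}

\end{document}
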